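\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}[1]{\langle #1\rangle}
\DeclareMathOperator{\Um}{Um}
\DeclareMathOperator{\ET}{ETrans}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\trdeg}{tr.deg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Fact}[theorem]{Fact}

\title[Projective modules over graded subalgebras]
{An elementary proof of the Garg--Gupta theorem on graded
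$R$-subalgebras of $R[t,1/t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a graded $R$-subalgebra of $R[t,1/t]$, where $R$ is Noetherian of
dimension $d$. Garg and Gupta proved that $\ET(A\oplus P,I)$ acts transitively
on $\Um(A\oplus P,I)$ for every homogeneous ideal $I$ and every projective
$A$-module $P$ of rank at least $\max\{2,d+1\}$. We give a short proof from
textbook commutative algebra. It rests on prime avoidance, one explicit
sequence of row operations and two substitutions, and it uses no local-global
principle and no earlier stability theorem. We also deduce their cancellation
and splitting theorems.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian ring of dimension $d$. By theorems of Serre
\cite{Serre} and Bass \cite{Bass}, a finitely generated projective $R$-module
of rank greater than $d$ has a unimodular element and is cancellative. After
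Quillen \cite{Quillen} and Suslin \cite{Suslin76} solved Serre's problem, the
same bound was obtained for polynomial and Laurent polynomial rings over $R$ by
Plumstead \cite{Plumstead}, Bhatwadekar, Lindel and Rao \cite{BLR}, Rao
\cite{Rao} and Lindel \cite{Lindel}, among others. Unimodular rows of length at
least $\max\{3,d+2\}$ over these rings can be completed to elementary matrices
\cite{Suslin77}. Gubeladze \cite{Gubeladze} extended this to the algebras of
commutative cancellative monoids.

Among the subalgebras of $R[t,1/t]$, Rao and Sarwar \cite{RS} treated Rees
algebras and extended Rees algebras. Banerjee \cite{BanSub} treated Noetherian
subalgebras that become polynomial or Laurent polynomial rings when a nonzero
divisor of $R$ is inverted. Garg and Gupta then proved the following two
theorems \cite[Theorems 1.5 and 1.6]{GG}, in which $A$ need not be Noetherian.
The notation is recalled in \S2.

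\begin{theorem}[Corollary \ref{rows}]\label{main1}
Let $A$ be a graded $R$-subalgebra of $R[t,1/t]$ and $I$ a homogeneous ideal of
$A$. If $n\geq\max\{3,d+2\}$, then $\Um_n(A,I)=e_1\E_n(A,I)$.
\end{theorem}

\begin{theorem}[Theorem \ref{trans}]\label{main2}
With $A$ and $I$ as above, every finitely generated projective $A$-module $P$
of rank $r\geq\max\{2,d+1\}$ satisfies
\[\Um(A\oplus P,I)=e_1\ET(A\oplus P,I).\]
\end{theorem}

The proof in \cite{GG} passes from absolute to relative rows, from $R[t]$ to
$R[t,1/t]$, from domains to arbitrary rings, and from free to projective
modules. Its inputs include Bass's theorem, the local-global principles for
graded rings and for relative transvection groups, the Eisenbud--Evans theorem
for generalized dimension functions, and several results on relative elementary
groups. The purpose of this article is to prove Theorem \ref{main2} directly,
with none of these inputs. Theorem \ref{main1} is its free case.

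For completeness we also derive the application given in
\cite[Theorem 1.7]{GG}. Here we follow the outline of \cite{GG} and do use the
Eisenbud--Evans theorem. We glue a path of unimodular elements directly, so
that isotopy groups and the splitting of automorphisms are not needed.

\begin{theorem}[Theorem \ref{split}]\label{main3}
Let $A$ be as above and let $I$ be the kernel of an $R$-algebra homomorphism
$A\to R$. If $P$ is a finitely generated projective $A$-module of rank at least
$d+1$ and $\det P$ is extended from $R$, then $\Um(P)\to\Um(P/IP)$ is
surjective.
\end{theorem}

The article is arranged as follows. Section 2 contains the notation and the
commutative algebra. In Section 3 we study unimodular rows
$(a,u)=(a,u_1,\dots,u_r)$ with $a\equiv1$ modulo a homogeneous element $x$. The
main point is Lemma \ref{rigid}: if $s$ lies in the ideal generated by the
$u_i$, then a change of the row modulo a small power of $s$ can be carried out
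by explicit relative elementary operations. Prime avoidance gives two
representatives of the row, for which this ideal contains constants $s$ and
$1-s$ respectively. With $c=(1-s^2)^2$, the first representative permits the
substitution $t\mapsto ct$, and the second takes us from $ct$ to $0$. In
Section 4 a single Noetherian induction yields Theorem \ref{main2}, and Theorem
\ref{main3} is deduced from it.

Several ideas come from earlier work. Substituting modulo comaximal constants
is the method of Suslin's elementary solution of Serre's problem; see
\cite[Chapter III]{Lam} and \cite[Chapter XVI, \S5]{LQ}. Lemma \ref{rigid} is a
relative, elementary version of the lemma used there, and its proof uses the
standard commutator computation behind Suslin's normality theorem
\cite{Suslin77}. The substitutions are values of the Swan--Weibel homotopy.
Patching over two comaximal constants appears in \cite{Plumstead} and, for
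positively graded domains, in \cite{BanGr}. The descent to nonnegative degrees
is a simple variant of \cite[Lemma 3.3]{GG}, which builds on \cite{BanSub} and
\cite{BR}. The comparison of $P$ with a free module is Lindel's
\cite[Lemma 1.1]{Lindel}, and the idea of making this comparison at a
homogeneous element is due to Garg and Gupta.

\section{Preliminaries}

Rings are commutative with $1$, and gradings are by $\Z$. Projective modules
are finitely generated of constant rank. \textbf{Throughout, $R$ is a
Noetherian ring of dimension $d$. Up to and including Theorem \ref{trans}, $r$
is an integer with $r\geq\max\{2,d+1\}$.}

Let $I$ be an ideal of a ring $A$ and $P$ a projective $A$-module, with dual
$P^*=\Hom(P,A)$. An element of $P$ is \emph{unimodular} if some $\psi\in P^*$
maps it to $1$. These elements form the set $\Um(P)$. The unimodular elements
of $A\oplus P$ congruent to $e_1=(1,0)$ modulo $I$ form the set
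$\Um(A\oplus P,I)$. The group $\ET(A\oplus P)$ is generated by the maps
\[\tau_q(a,p)=(a,p+aq),\qquad \tau_\psi(a,p)=(a+\psi(p),p)
\qquad(q\in P,\ \psi\in P^*).\]
Its normal subgroup generated by the $\tau_q$ and $\tau_\psi$ with $q\in IP$
and $\psi\in IP^*$ is $\ET(A\oplus P,I)$. The orbit of $e_1$ under this
subgroup is written $e_1\ET(A\oplus P,I)$. It is contained in
$\Um(A\oplus P,I)$.

We put $\Um_n(A,I)=\Um(A\oplus A^{n-1},I)$. The elementary $n\times n$ matrices
generate the group $\E_n(A)$, and $\E_n(A,I)$ is the normal closure in it of
the elementary matrices with off-diagonal entry in $I$. For $u\in A^r$, we
write $\id u$ for the ideal generated by the entries of $u$.

We use three textbook facts. The first is a form of prime avoidance.

\begin{Fact}\label{avoid}
Let $f,b$ be elements of a ring. Given finitely many primes not containing $b$,
some element $f+\lambda b$ lies in none of them.
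\end{Fact}

Indeed, keep only the maximal members of the family, and take $\lambda$ lying
in exactly those that do not contain $f$. The other two facts are
\cite[Theorem 15.5]{Matsumura} and \cite[Lemmas 1.5.6 and 1.5.7]{BH}.

\begin{Fact}[Dimension inequality]\label{ineq}
Let $D\subset C$ be domains with $D$ Noetherian. Let $\p$ be a prime of $C$ and
$\n=\p\cap D$. Then
$\Ht\p+\trdeg_{\kappa(\n)}\kappa(\p)\leq\Ht\n+\trdeg_DC$.
\end{Fact}

\begin{Fact}\label{graded}
The minimal primes of a graded ring are homogeneous. A graded domain whose
nonzero homogeneous elements are units is a field or a Laurent polynomial ring
in one variable over a field.
\end{Fact}

Call a graded $R$-algebra \emph{admissible} if it is the quotient of a finitely
generated graded $R$-subalgebra of $R[t,1/t]$ by a homogeneous ideal. Such
algebras are Noetherian. The class is closed under taking graded quotients,
taking finitely generated graded subalgebras, and changing the sign of the
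grading. For an ideal $J$ of an $R$-algebra, $J\cap R$ denotes its preimage in
$R$.

\begin{lemma}\label{chain}
Let $A$ be admissible. Then $\dim A\leq d+1$. If
$\p_0\subsetneq\dots\subsetneq\p_r$ are primes of $A$, then $A/\p_r$ has finite
length over $R$, and $\p_0\cap R$ is not maximal.
\end{lemma}

\begin{proof}
We may assume $A\subset R[t,1/t]$. Every minimal prime of $A$ is contracted
from a minimal prime of $R[t,1/t]$, which has the form $\q R[t,1/t]$ with $\q$
a minimal prime of $R$. So we may also assume that $R$ is a domain, now of
dimension at most $d$. Then $\trdeg_RA\leq1$, and Fact \ref{ineq} gives
$\dim A\leq d+1$.

Given the chain, put $\n=\p_r\cap R$ and $e=\trdeg_{\kappa(\n)}\kappa(\p_r)$.
Then
\[r\leq\Ht\p_r\leq\Ht\n+1-e\leq d+1\leq r.\]
Hence $\p_0=0$, $e=0$ and $\Ht\n=d=r-1\geq1$. Thus $\n$ is a maximal ideal
strictly containing $\p_0\cap R$. The finitely generated algebra $A/\p_r$ is
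algebraic over the field $R/\n$, hence finite over it.
\end{proof}

\section{Elementary reduction of unimodular rows over graded algebras}

Fix an element $x$ of a ring $A$. An \emph{$x$-row} is a unimodular row $(a,u)$
with $a\in1+xA$ and $u=(u_1,\dots,u_r)\in A^r$. We number its entries
$0,1,\dots,r$. Let $\sim$ be the equivalence relation on $x$-rows generated by
two moves:
\begin{itemize}
\item[(M1)] add to $u$ an element of $aA^r$;
\item[(M2)] add to $a$ an element of $x\id u$.
\end{itemize}
For distinct $i,j\geq1$ and $\lambda\in A$, these moves also allow us to add
$\lambda u_j$ to $u_i$. Indeed, put $b=(1-a)u_j\in xu_jA$. Showing only the
entries $0$ and $i$, we have
\[(a,u_i)\sim(a+b,u_i)\sim(a+b,\,u_i+\lambda a+\lambda b)
\sim(a,\,u_i+\lambda a+\lambda b)\sim(a,\,u_i+\lambda u_j).\]
So we may add a multiple of any entry to any other, provided that the multiplier
lies in $xA$ when we add to entry $0$.

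The first lemma holds over any ring.

\begin{lemma}\label{rigid}
Let $(a,u)$ and $(a',u')$ be $x$-rows and let $s\in\id u\cap\id{u'}$. If
$a'\equiv a\pmod{xs}$ and $u'\equiv u\pmod{s^2}$, then $(a,u)\sim(a',u')$.
\end{lemma}

\begin{proof}
Write $s=\sum_{i=1}^r b_iu_i$ and $u'=u+s^2q$. Let $\eps_0,\dots,\eps_r$ be the
standard basis of $A^{r+1}$, and put
\[w=\bigl(s,(1-a)b_1,\dots,(1-a)b_r\bigr),\qquad
\delta_i=q_i\bigl((a-1)b_i\eps_0+s\eps_i\bigr)\quad(1\leq i\leq r).\]
Then $w\cdot(a,u)=s$ and $w\cdot\delta_i=0$, and entry $0$ of $\delta_i$ lies
in $xA$.

We claim that $z\sim z+s\delta_i$ for every $x$-row $z$ with $w\cdot z=s$.
Since $r\geq2$, there is an index $k\notin\{0,i\}$. Put
$h=\sum_{j\neq k}w_jz_j=s-w_kz_k$. Then
\[z\ \sim\ z+h\eps_k\ \sim\ z+h\eps_k+(z_k+h)\delta_i\ \sim\
z+(z_k+h)\delta_i\ \sim\ z+s\delta_i.\]
The first step adds the combination $h$ of the other entries to entry $k$, and
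the third step subtracts it. This combination is the same at both steps,
because $w\cdot\delta_i=0$ and entry $k$ of $\delta_i$ is zero. The second and
fourth steps add multiples of entry $k$ to entries $0$ and $i$. For the fourth,
note that $s-(z_k+h)=(w_k-1)z_k$. This proves the claim.

Applying the claim for $i=1,\dots,r$ in turn gives
\[(a,u)\sim\Bigl(a+s(a-1)\sum_ib_iq_i,\ u'\Bigr).\]
Entry $0$ on the right differs from $a'$ by an element of
$xsA\subset x\id{u'}$, so (M2) finishes the proof.
\end{proof}

The second lemma supplies the elements $s$.

\begin{lemma}\label{general}
Let $(a,u)$ be an $x$-row over an admissible algebra $A$. Let $\cc$ be an ideal
of $R$ such that $R/\cc$ has finite length; we allow $\cc=R$. Then there is
$u'\equiv u\pmod a$ such that
\begin{enumerate}
\item $A/\id{u'}$ has finite length over $R$, and $x$ is invertible in it;
\item $1-s\in\id{u'}$ for some $s\in\cc$;
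\item $\id{u'}=A$ if $\dim A_x<r$.
\end{enumerate}
\end{lemma}

\begin{proof}
After adding $a(1-u_1)$ to $u_1$, we have $u_1\equiv1\pmod x$, and so $(xa,u)$
is unimodular. We choose $u_i'\in u_i+xaA$ successively, writing $J_0=0$ and
$J_i=\id{u_1',\dots,u_i'}$. By Fact \ref{avoid} we can take $u_i'$ outside
every prime that does not contain $xa$ and is minimal over $J_{i-1}$ or over
$J_{i-1}+\cc A$. We have $J_r+xaA=A$, so $x$ is invertible modulo
$J_r=\id{u'}$.

Let $\p_r$ be any prime containing $J_r$. It does not contain $xa$. For
$i=r,\dots,1$, choose a prime $\p_{i-1}\subset\p_i$ minimal over $J_{i-1}$.
Then $u_i'\in\p_i\setminus\p_{i-1}$, so
$\p_0\subsetneq\dots\subsetneq\p_r$. This is impossible if $\dim A_x<r$, which
proves (3). By Lemma \ref{chain}, $A/\p_r$ has finite length over $R$. The
module $A/J_r$ has a finite filtration with factors of this form, which proves
(1).

If $\p_r$ contained $\cc A$, we could instead choose each $\p_{i-1}$ minimal
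over $J_{i-1}+\cc A$. Then $\p_0\cap R$ would contain $\cc$ and hence be
maximal, contrary to Lemma \ref{chain}. Therefore $J_r+\cc A=A$. Nakayama's
lemma for the finite $R$-module $A/J_r$ gives (2).
\end{proof}

We now prove the main result of this section.

\begin{proposition}\label{key}
Let $x$ be a homogeneous element of an admissible algebra $A$. If $\deg x\neq0$
or $\dim A_x<r$, then every $x$-row $(a,u)$ satisfies $(a,u)\sim(1,0)$.
\end{proposition}

\begin{proof}
If $\dim A_x<r$, Lemma \ref{general}(3) gives
$(a,u)\sim(a,u')\sim(1,u')\sim(1,0)$. Otherwise, changing the sign of the
grading if necessary, we may assume $\deg x>0$.

\smallskip\noindent
\textbf{Step 1: removing negative degrees.}
Let $g_1,\dots,g_k$ be homogeneous generators of the $R$-algebra $A$. Choose
$m\geq0$ with $m\deg x+\deg g_j\geq0$ for all $j$, and let $B$ be the
$R$-subalgebra generated by $x,x^mg_1,\dots,x^mg_k$. Then $B$ is admissible and
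has no components of negative degree. Every $f\in A$ satisfies $x^Nf\in B$ for
all large $N$.

By Lemma \ref{general}(1), we may assume that $x$ is a unit in $A/\id u$ and
that this algebra is finite over $R$. Multiplying an integral equation for
$x^{-1}$ by a power of $x$, we find $y\in xR[x]\subset xB$ with
$1-y\in\id u$. So (M2) allows us to replace $a$ by $1+(a-1)y^N$. For large $N$
this gives $a\in1+xB$. Next (M1) allows us to replace $u$ by $(1-a)^Nu$. For
large $N$ this gives $u\in B^r$.

The ideal of $B$ generated by $a,u_1,\dots,u_r$ contains a power of $x$,
because the row is unimodular over $A$. It also contains $a\in1+xB$, so it is
the unit ideal. Thus $(a,u)$ is an $x$-row over $B$. Moves over $B$ are moves
over $A$, and from now on we work over $B$.

\smallskip\noindent
\textbf{Step 2: two substitutions.}
Lemma \ref{general}(1) gives $u'\equiv u\pmod a$ such that $B/\id{u'}$ has
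finite length over $R$. Apply the lemma again with $\cc=\id{u'}\cap R$. We
obtain $u''\equiv u\pmod a$ and $s\in R$ with
\[s\in\id{u'},\qquad 1-s\in\id{u''}.\]

For $c\in R$, let $\sigma_c$ be the $R$-algebra endomorphism of $B$ that is the
identity in degree $0$ and multiplication by $c^n$ in degree $n>0$. For all
$c,c'\in R$ and $f\in B$ we have
\[\sigma_c(f)\equiv\sigma_{c'}(f)\pmod{c-c'},\qquad
\sigma_c(xf)\equiv\sigma_{c'}(xf)\pmod{x(c-c')}.\]
The second congruence also holds with $a\in1+xB$ in place of $xf$. Each
$\sigma_c$ takes $x$-rows to $x$-rows, and $\sigma_0(a)=1$. Since $\sigma_c$
fixes $s$, we have $s\in\id{\sigma_cu'}$ and $1-s\in\id{\sigma_cu''}$ for every
$c$.

Take $c=(1-s^2)^2$, so that $c\equiv1\pmod{s^2}$ and
$c\equiv0\pmod{(1-s)^2}$. Then
\[(a,u)\sim(a,u')\sim\sigma_c(a,u')\sim\sigma_c(a,u'')
\sim\sigma_0(a,u'')=(1,\sigma_0u'')\sim(1,0).\]
The second equivalence is Lemma \ref{rigid} for $s$, and the fourth is Lemma
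\ref{rigid} for $1-s$. The other three are moves (M1).
\end{proof}

\section{On transitivity of the elementary transvection group}

We first find a homogeneous element at which $P$ becomes free.

\begin{lemma}\label{free}
Let $A$ be a Noetherian graded ring, $P$ a projective $A$-module and $I$ a
homogeneous ideal that is not nilpotent. Then $P_x$ is free for some
homogeneous element $x\in I$ that is not nilpotent.
\end{lemma}

\begin{proof}
Choose a minimal prime $\p\not\supset I$, and let $S$ be the set of homogeneous
elements outside $\p$. By Fact \ref{graded}, $S$ meets every other minimal
prime, so $S^{-1}\p$ is the nilradical of $S^{-1}A$. By the same fact,
$S^{-1}(A/\p)$ is a principal ideal domain. Thus $S^{-1}P$ is free modulo the
nilradical, and hence free. So $P_y$ is free for some $y\in S$. Multiply $y$ by
an element of $I\cap S$.
\end{proof}

\begin{theorem}\label{trans}
Let $A$ be a graded $R$-subalgebra of $R[t,1/t]$, $I$ a homogeneous ideal and
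$P$ a projective $A$-module of rank $r\geq\max\{2,d+1\}$. Then
$\Um(A\oplus P,I)=e_1\ET(A\oplus P,I)$.
\end{theorem}

\begin{proof}
Let $v=(a,p)\in\Um(A\oplus P,I)$. Write $P$ as the image of an idempotent
matrix. This matrix, the vector $v$ and a linear form taking $v$ to $1$ are
defined over a finitely generated graded subalgebra $A'$, and the coordinates
of $v-e_1$ lie in $I\cap A'$. Transvections extend from $A'$ to $A$. It
therefore suffices to prove the assertion for admissible algebras $A$. By
Noetherian induction we may assume that it holds over $A/J$ for every nonzero
homogeneous ideal $J$. Put $G=\ET(A\oplus P,I)$.

\smallskip\noindent
\textbf{Case 1: $I$ is nilpotent.}
Every element of $1+I$ is a unit, and $\tau_{-p/a}\in G$ takes $(a,p)$ to
$(a,0)$. For $q\in IP$ and $\psi\in P^*$, the element
$\tau_\psi\tau_{q/a}\tau_\psi^{-1}\in G$ takes $(a,0)$ to $(a+\psi(q),q)$. The
latter is again in the orbit of $(a+\psi(q),0)$. Since $P$ is projective of
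positive rank, we can write $1=\sum_j\psi_j(q_j)$ with $\psi_j\in P^*$ and
$q_j\in P$. Adding the terms of $1-a=\sum_j\psi_j((1-a)q_j)$ one at a time, we
reach $(1,0)$.

\smallskip\noindent
\textbf{Case 2: $I$ is not nilpotent.}
Choose $x$ as in Lemma \ref{free}, of nonzero degree if possible. If this is
not possible, then $xh$ is nilpotent for every homogeneous $h$ of nonzero
degree. In that event $(A_x)_{\mathrm{red}}$ is a quotient of a localization of
$R$, so $\dim A_x\leq d<r$. Either way, Proposition \ref{key} applies to $x$
and to its positive powers.

Clear denominators in an isomorphism $A_x^r\cong P_x$ and in its inverse, and
multiply the resulting maps by a high power of $x$. After replacing $x$ by a
positive power of itself, we obtain
\[\iota\in I\Hom(A^r,P),\qquad \pi\in I\Hom(P,A^r),\qquad
\pi\iota=x\cdot\mathrm{id},\quad \iota\pi=x\cdot\mathrm{id}.\]

The assertion holds over $A/xA$. The generators of the relative group over
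$A/xA$ lift to $G$, because $P$, $P^*$, $IP$ and $IP^*$ map onto their
counterparts modulo $x$. So we may assume $v=(a,xp')$ with $a\in1+xA$. Then
$v=(a,\iota u)$ with $u=\pi p'$. The row $(a,u)$ is unimodular because its
image $v$ is, so it is an $x$-row.

The map $(a,u)\mapsto(a,\iota u)$ turns each move into the action of an element
of $G$. Indeed, for $q\in A^r$ and $\psi\in(A^r)^*$,
\[(a,\iota(u+aq))=\tau_{\iota q}(a,\iota u),\qquad
(a+x\psi(u),\iota u)=\tau_{\psi\pi}(a,\iota u).\]
Proposition \ref{key} gives $(a,u)\sim(1,0)$, and therefore $v\in e_1G$.
\end{proof}

\begin{corollary}\label{rows}
For $A$ and $I$ as in Theorem \ref{trans} and $n\geq\max\{3,d+2\}$, we have
$\Um_n(A,I)=e_1\E_n(A,I)$.
\end{corollary}

\begin{proof}
Take $P=A^{n-1}$. Each $\tau_q$ and $\tau_\psi$ is given by a product of
elementary matrices whose off-diagonal entries are the coordinates of $q$ or
$\psi$. Hence $e_1\ET(A\oplus P,I)\subset e_1\E_n(A,I)\subset\Um_n(A,I)$, and
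Theorem \ref{trans} applies.
\end{proof}

\begin{corollary}\label{cancel}
Let $P$ be a projective module of rank at least $d+1$ over a graded
$R$-subalgebra $A$ of $R[t,1/t]$. If $A\oplus P\cong A\oplus Q$, then
$P\cong Q$.
\end{corollary}

\begin{proof}
In rank one, take determinants. Otherwise $Q\cong(A\oplus P)/Av$ with $v$
unimodular, and Theorem \ref{trans} with $I=A$ moves $v$ to $e_1$.
\end{proof}

This completes the proof of Theorems \ref{main1} and \ref{main2}. For the
application to splitting we need the following case of the Eisenbud--Evans
theorem \cite[Theorem A]{EE}, in the form due to Plumstead
\cite[p.~1420]{Plumstead}.

\begin{Fact}\label{EEP}
Let $C$ be a Noetherian ring, $s\in C$, and $M$ a projective $C$-module whose
rank exceeds both $\dim C/sC$ and $\dim C_s$. If $(b,p)\in\Um(C\oplus M)$, then
$p+bq\in\Um(M)$ for some $q\in M$.
\end{Fact}

The case $s=b=1$ is Serre's splitting theorem.

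\begin{theorem}\label{split}
Let $A$ be a graded $R$-subalgebra of $R[t,1/t]$, and let $I$ be the kernel of
an $R$-algebra homomorphism $\phi\colon A\to R$. Let $P$ be a projective
$A$-module of rank $r\geq d+1$ with $\det P$ extended from $R$. Then
$\Um(P)\to\Um(P/IP)$ is surjective.
\end{theorem}

\begin{proof}
Let $p\in P$ be unimodular modulo $I$. We must find a unimodular element of
$p+IP$. All the data descend to a finitely generated graded subalgebra, and
unimodularity can be tested modulo nilpotents. So we may assume that $A$ is
finitely generated and $R$ is reduced.

\smallskip\noindent
\textbf{Step 1: two local lifts.}
The total quotient ring $K$ of $R$ is a finite product of fields, and
$\dim(K\otimes_RA)\leq1$ by Lemma \ref{chain}. The module $K\otimes_RP$ has
trivial determinant, so it is free by Serre's theorem. Hence we may identify
$P_s$ with $A_s^r$ for some nonzero divisor $s$ of $R$. Applying $\phi$ to the
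coordinates of $p$ gives a unimodular element $p_0\in R_s^r$ that lies in
$p+IP_s$. If $s$ is a unit we are done. Otherwise $d\geq1$ and $r\geq2$.

Put $T=1+sR$, $R'=(T^{-1}R)_s$ and $A'=(T^{-1}A)_s$. Since $s$ lies in the
Jacobson radical of $T^{-1}R$, we have $\dim R'\leq d-1$, and so
$\dim A'\leq d$ by Lemma \ref{chain}. Since $s$ is a nonzero divisor of $A$, we
also have $\dim A/sA\leq d$. Choose $b\in I$ with $(b,p)$ unimodular. Fact
\ref{EEP} gives a unimodular element $p_1\in p+T^{-1}IP$ of $T^{-1}P$.

\smallskip\noindent
\textbf{Step 2: a path between them.}
Regard $p_0$ and $p_1$ as columns over $A'$. We claim that there is
$\alpha(X)\in\SL_r(A'[X])$ with $\alpha(0)=1$ and $\alpha(1)p_0=p_1$. A product
of elementary matrices is joined to $1$ in this way by multiplying the
off-diagonal entry of each factor by $X$. So for $r\geq3$ the claim follows
from Corollary \ref{rows} over $R'$.

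For $r=2$ we argue as in \cite[Fact 4.7]{GG}. Here $R'$ is a finite product of
fields, and we may treat each factor $k$ separately. Choose
$\beta\in\SL_2(A')$ with $\beta p_0=p_1$. If $A'$ contains powers of $t$ with
exponents of both signs, then the exponents occurring in $A'$ form a group. So
$A'=k[t^l,t^{-l}]$ is Euclidean and $\beta\in\E_2(A')$. Otherwise we may assume
$A'\subset k[t]$, and we write $\beta=\beta(t)$. Take
$\alpha(X)=\beta(Xt)\beta(0)^{-1}\gamma(X)$, where $\gamma(X)$ joins $1$ to
$\beta(0)\in\SL_2(k)=\E_2(k)$. This proves the claim.

Now put $h(X)=\alpha(X)\,\phi(\alpha(X))^{-1}p_0$. This column is unimodular
and congruent to $p$ modulo $I$. Clearly $h(0)=p_0$. Applying $\phi$ to
$\alpha(1)p_0=p_1$ gives $\phi(\alpha(1))p_0=p_0$, so $h(1)=p_1$.

\smallskip\noindent
\textbf{Step 3: gluing.}
We adapt Quillen's argument \cite{Quillen}. For a suitable $s'\in T$ we may
assume $p_1\in P_{s'}$ and $h(X)\in P_{ss'}[X]$, with all the properties above.
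Divide $h(X)-p_0$ by $X$ and $h(X)-p_1$ by $X-1$, and clear denominators. For
some $N$ we obtain
\[h(X)=p_0+\frac{X}{(s')^N}f(X)=p_1+\frac{X-1}{s^N}g(X),\qquad
f\in IP_s[X],\quad g\in IP_{s'}[X].\]
As $s$ and $s'$ are comaximal, there is an element
$c=\lambda(s')^{N+1}=1+\mu s^{N+1}$ with $\lambda,\mu\in R$. The elements
\[p_0+\lambda s'f(c)\in P_s\qquad\text{and}\qquad p_1+\mu s\,g(c)\in P_{s'}\]
have the same image $h(c)$ in $P_{ss'}$. They therefore glue to an element
$q\in p+IP$. Modulo a prime of $A$, the element $q$ agrees with $p_0$ if the
prime contains $s'$, with $p_1$ if it contains $s$, and with $h(c)$ otherwise.
Hence $q$ is unimodular.
\end{proof}

\begin{corollary}
Every module $P$ as in Theorem \ref{split} has a free direct summand of rank
one.
\end{corollary}

\begin{proof}
Let $\phi$ be evaluation at $t=1$. The $R$-module $P/IP$ has a unimodular
element by Serre's theorem, and Theorem \ref{split} lifts it to $P$.
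\end{proof}

\end{document}
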